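\documentclass[a4paper,fleqn]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\oa}{\mathfrak{a}}
\newcommand{\ob}{\mathfrak{b}}
\newcommand{\Lab}{\mathcal{L}(\oa,\ob)}
\newcommand{\pat}[1]{\mathcal{P}_S(#1)}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A doubling inequality and solutions of the word equation
  $X_1^2 \dotsm X_n^2 = (X_1 \dotsm X_n)^2$}
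\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  Peltomäki and Saarela determined the solutions of $X_1^2 \dotsm X_n^2 = (X_1 \dotsm X_n)^2$ that are built from
  the six minimal squares of an optimal squareful word. We give a short proof of their theorem. Both directions
  follow from one inequality between the prefix sums of $X_1 X_2 \dotsm$ and those of $X_1^2 X_2^2 \dotsm$. The
  earlier theory of the symbolic square root map, on which the original proof depends, is not needed: we quote only
  the textbook formula for the letters of a standard word.

  As an application of the same inequality, we prove the conjecture that a minimal optimal squareful subshift
  invariant under the square root map is Sturmian.

  \medskip
  \noindent{\footnotesize\emph{Keywords}: word equation, standard word, prefix sum, symbolic square root map,
  Sturmian word}
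\end{abstract}

\section{Introduction}
Saari \cite{Saari} studied the aperiodic infinite words in which a square begins at every position. He found that
such a word contains at least six minimal squares, that is, squares with no shorter square as a prefix. If there are
exactly six, then the word is called \emph{optimal squareful}, and the roots of these squares are, up to the names of
the letters,
\begin{alignat}{2}\label{eq:roots}
  &S_1 = 0,                  && S_4 = 10^\oa, \nonumber \\
  &S_2 = 010^{\oa-1}, \qquad && S_5 = 10^{\oa+1}(10^\oa)^\ob, \\
  &S_3 = 010^\oa,            && S_6 = 10^{\oa+1}(10^\oa)^{\ob+1} \nonumber
\end{alignat}
with $\oa \geq 1$ and $\ob \geq 0$. Peltomäki and Whiteland \cite{PW} introduced the \emph{square root map}, which
sends a product $X_1^2 X_2^2 \dotsm$ of minimal squares to $X_1 X_2 \dotsm$. Its fixed points led them to the equation
\begin{equation}\label{eq:square}
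  X_1^2 \dotsm X_n^2 = (X_1 \dotsm X_n)^2, \qquad X_i \in \{S_1, \ldots, S_6\}.
\end{equation}
They showed that a reversed standard word $S$ is a solution, and that so are certain products of $S$ and $L$, where
$L$ is $S$ with its first two letters swapped. Peltomäki and Saarela \cite[Thm.~3.1]{PS} then proved that all
solutions arise in these two ways and determined exactly which products occur. Their result is
Theorem~\ref{thm:main} below, and our purpose is to simplify its proof.

The proof in \cite{PS}, the only one we know of, has two parts. The first bounds the prefix sums of a solution and
concludes that the solution is a product of $S$ and $L$. The second decides which products are solutions. It rests on
two results of \cite{PW}: reversed standard words are solutions \cite[Prop.~23]{PW}, and for long enough $S$ each of
$SS$, $SL$, $LS$, $LL$ has its first block as its square root \cite[Lemma~22]{PW}. These come from a study of Sturmian
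words through rotations and continued fractions, together with a technical lemma on swapping two letters inside a
product of squares. Two further lemmas in \cite{PS} deal with primitivity.

We show that the first part, suitably sharpened, makes this machinery unnecessary. View a binary word as a walk, and
let the \emph{excess} of a step be the distance from its starting point to zero, counted as negative if the step is
directed towards zero. The products of $S$ and $L$ are the words with no positive excess. The key fact
(Lemma~\ref{lem:doubling}) is that each excess $e$ in $X_1 X_2 \dotsm$ gives rise to an excess at least $2e$ in
$X_1^2 X_2^2 \dotsm$, and to one strictly greater than $2e$ unless the step is the first of some $X_i$. For a solution
the two words coincide, so the largest excess $E$ satisfies $2E \leq E$, and the solution is a product of $S$ and $L$.
The strictness then shows that taking the square root of such a product deletes every second block, which gives both
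the description of the solutions and its converse.

Several of the ideas are borrowed. The use of prefix sums for equations of this kind is due to Saarela \cite{Saarela}.
The slope comparison \eqref{eq:slopes} for the six words \eqref{eq:roots}, and the idea of following an extremal
position of a solution to its two copies in the square, are from \cite[Lemmas~3.7 and~3.8]{PS}.
Lemma~\ref{lem:blocks} is a form of \cite[Lemma~3.9]{PS}. That the square root map halves a distance was discovered
for Sturmian words in \cite[Thm.~9]{PW}. What we add is the strict inequality, valid at every position of an arbitrary
product, and the observation that it suffices for the whole theorem.

The inequality also settles a question of \cite{PW}, stated as Conjecture~1.3 in \cite{PS} and proved there for
subshifts whose language contains infinitely many solutions.

\begin{theorem}\label{thm:subshift}
  A minimal subshift $\Omega$ of optimal squareful words satisfies $\sqrt{\Omega} \subseteq \Omega$ if and only if it
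  is Sturmian.
\end{theorem}

Section~\ref{sec:prel} fixes the definitions, and Section~\ref{sec:main} contains the new proof of the
characterization. Theorem~\ref{thm:subshift}, which plays no part in that proof, is derived in
Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prel}
Our notation follows \cite{Lothaire,PS}. Positions in a word are numbered from $0$. The \emph{slope} of a nonempty
binary word $v$ is $\pi(v) = \abs{v}_1/\abs{v}$, where $\abs{v}_1$ counts the letters $1$. A word is \emph{primitive}
if it is not a power of a shorter word. If $\abs{v} \geq 2$, then $L(v)$ denotes $v$ with its first two letters
swapped.

The \emph{reversed standard words} are the words $r_k$ given by
\begin{equation*}
  r_{-1} = 1, \quad r_0 = 0, \quad r_1 = 10^{d_1-1}, \quad r_k = r_{k-2} r_{k-1}^{d_k} \quad (k \geq 2)
\end{equation*}
for some positive integers $d_1, d_2, \ldots$ When $d_1 = \oa+1$ and $d_2 = \ob+1$, the words $r_k$ with $k \geq 0$ are
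said to have \emph{parameters} $\oa$ and $\ob$. Up to exchanging $0$ and $1$, every reversed standard word has
parameters. We use the following classical description; see \cite[Sect.~2.2.1]{Lothaire} or \cite{BdL}. (The words
$z_\alpha$ are the central words, which are palindromes.)

\begin{proposition}\label{prp:central}
  For a fraction $\alpha = p/q$ in lowest terms with $0 < \alpha < 1$, let $z_\alpha = a_1 \dotsm a_{q-2}$, where
  $a_j = \floor{(j+1)\alpha} - \floor{j\alpha}$. The reversed standard words of length at least $2$ are exactly the
  words $01z_\alpha$ and $10z_\alpha$.
\end{proposition}

These two words have length $q$ and slope $\alpha$, and $L$ exchanges them. The words \eqref{eq:roots} are all reversed
standard: in order, they are $r_0$, $L(r_1)$, $r_0 r_1$, $r_1$, $L(r_2)$, and $r_1 r_2$.

\begin{definition}
  An infinite word is \emph{admissible} if it is a suffix of a word in $\{S_5, S_6\}^\omega$, and $\Lab$ is the set of
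  factors of admissible words. A nonempty word $w$ is a \emph{solution} if $w^2 \in \Lab$ and $w = X_1 \dotsm X_n$ for
  some words $X_i$ satisfying \eqref{eq:square}.
\end{definition}

\begin{definition}
  A nonempty word $u = A_0 \dotsm A_{m-1}$ over $\{S, L\}$ is a \emph{pattern word} if $A_{2k} = A_k$ for all $k$,
  with indices read modulo $m$. It is \emph{nontrivial} if $m > 1$. Given a binary word $S$, we write $\pat{u}$ for the
  binary word obtained by reading the letters $S$ and $L$ of $u$ as the words $S$ and $L(S)$.
\end{definition}

The next fact is due to Saari \cite{Saari}. We include its proof.

\begin{lemma}\label{lem:factorization}
  Every admissible word is a product of the squares $S_1^2, \ldots, S_6^2$.
\end{lemma}
\begin{proof}
  Suffixes of admissible words are admissible, so it is enough to find the first square. An admissible word begins
  with $00$, $010^\oa 10^\oa$, $010^{\oa+1}10^\oa$, $10^\oa 10^\oa$, or $10^{\oa+1}$. The first four words begin with
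  $S_1^2$, $S_2^2$, $S_3^2$, and $S_4^2$. In the last case the word itself is in $\{S_5, S_6\}^\omega$. Every word in
  this set begins with $S_5 S_4 = S_6$, so the first block is followed by a copy of itself.
\end{proof}

\section{Characterization of Solutions}\label{sec:main}
This section is devoted to the following result.

\begin{theorem}[Peltomäki and Saarela]\label{thm:main}
  If $w$ is a primitive solution, then
  \begin{enumerate}[(I)]
    \item $w$ is a reversed standard word, or
    \item $w = \pat{u}$, where $S$ is a reversed standard word, $\abs{S} > \abs{S_6}$, and $u$ is a nontrivial
          primitive pattern word.
  \end{enumerate}
  Conversely, every word of the form (I) or (II) is a primitive solution. Every nonprimitive solution is a power of a
  primitive solution.
\end{theorem}

In the converse, $\oa$ and $\ob$ are understood to be parameters of the reversed standard word in question. This is
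the convention of \cite[Sect.~2]{PS}; see also Remark~\ref{rem:parameters}.

We first explain the bound $\abs{S} > \abs{S_6}$, which comes from the requirement $w^2 \in \Lab$ alone.

\begin{lemma}\label{lem:language}
  Let $S$ be a reversed standard word with $\abs{S} \geq 2$, and let $L = L(S)$.
  \begin{enumerate}[(i)]
    \item Suppose that $S$ has parameters $\oa$ and $\ob$. If $S \neq S_4$, then $S^\omega$ is admissible. If
          $\abs{S} > \abs{S_6}$, then every word in $\{S, L\}^\omega$ is admissible.
    \item If $SL, LS \in \Lab$, then $\abs{S} > \abs{S_6}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The set $\{S_5, S_6\}^\omega$ consists of the words $r_1 0 r_1^{n_1} 0 r_1^{n_2} \dotsm$ with
  $n_i \in \{\ob+1, \ob+2\}$. As $r_2 = 0r_1^{\ob+1}$, every infinite product of words of $M = \{r_2, r_1 r_2\}^+$ is
  admissible. The recurrence gives $r_k \in M$ for $k \geq 2$, and by induction it also gives
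  $L(r_k) = r_{k-1} r_{k-2} r_{k-1}^{d_k-1}$. If $\abs{r_k} > \abs{S_6} = \abs{r_1 r_2}$, then either $k \geq 4$, or
  $k = 3$ and $d_3 \geq 2$. In both cases $L(r_k) \in M$.

  (ii) In a word of $\{S_5, S_6\}^\omega$, the runs of zeros have length $\oa$ (short) or $\oa+1$ (long), and each long
  run is followed by $\ob$ or $\ob+1$ short ones before the next long run. Write $\{S, L\} = \{01z, 10z\}$, so that
  $1z1$ and $0z0$ are in $\Lab$. Both have $m = \abs{z}_1 + 1$ runs of zeros. The word $1z1$ has at least $m\oa$ zeros,
  so $0z0$ has at least $m\oa + 2$ zeros and thus two long runs. Hence $m \geq \ob + 2$, which forces a long run in
  $1z1$ as well. Therefore $\abs{S} = \abs{1z1} \geq m(\oa+1) + 2 > (\ob+2)(\oa+1) + 1 = \abs{S_6}$.
\end{proof}

We now turn to prefix sums. Given a real number $\alpha$, let
\begin{equation*}
  \Sigma(v) = \abs{v}_1 - \alpha\abs{v}.
\end{equation*}
The function $\Sigma$ is additive, and for nonempty $v$ it has the sign of $\pi(v) - \alpha$. The \emph{height}
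$h_\bw(i)$ of a position $i$ in an infinite word $\bw$ is the value of $\Sigma$ on the prefix of length $i$. The
\emph{excess} of the position is
\begin{equation*}
  e_\bw(i) =
  \begin{cases}
    h_\bw(i)  & \text{if the letter at position $i$ is $1$}, \\
    -h_\bw(i) & \text{if the letter at position $i$ is $0$}.
  \end{cases}
\end{equation*}

\begin{example}
  For $\alpha = 3/8$ and $\bw = (01010010)^\omega$, the first values of $8h_\bw$ are $0, -3, 2, -1, 4, 1, -2, 3$, and
  those of $8e_\bw$ are $0, -3, -2, -1, -4, -1, -2, -3$.
\end{example}

\begin{lemma}\label{lem:blocks}
  Let $S$ be a reversed standard word of length $q \geq 2$, let $L = L(S)$, and let $\alpha = \pi(S)$. Then
  $\bw \in \{S, L\}^\omega$ if and only if $e_\bw \leq 0$. In this case $e_\bw(i) = 0$ exactly when $q$ divides $i$.
\end{lemma}
\begin{proof}
  Let $\bw \in \{S, L\}^\omega$. Since $\Sigma(S) = \Sigma(L) = 0$, it is enough to show that $e_\bw(i) < 0$ for
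  $0 < i < q$. By Proposition~\ref{prp:central}, the prefix of length $i+1$ contains $1 + \floor{i\alpha}$ ones. If its
  last letter is $a$, then $h_\bw(i) = 1 - a - (i\alpha - \floor{i\alpha})$. As $i\alpha$ is not an integer, this is
  negative for $a = 1$ and positive for $a = 0$.

  Conversely, let $e_\bw \leq 0$, and let $A \in \{S, L\}$ have the same first letter as $\bw$. If $\bw$ and $A^\omega$
  first differed at a position $i < q$, then we would have $e_\bw(i) = -e_{A^\omega}(i) > 0$. So $A$ is a prefix of
  $\bw$, and we may delete it and repeat.
\end{proof}

Let $X = st$ be a reversed standard word with $s$ and $t$ nonempty. For $\alpha = \pi(X)$, the lemma gives
$\Sigma(s) < 0 < \Sigma(t)$ if $t$ begins with $1$, and the opposite inequalities if $t$ begins with $0$. Thus
\begin{equation}\label{eq:slopes}
  \pi(s) < \pi(t) \ \text{ if $t$ begins with $1$}, \qquad \pi(s) > \pi(t) \ \text{ if $t$ begins with $0$}.
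\end{equation}

Now let $X_1, X_2, \ldots$ be any reversed standard words, and set
\begin{equation*}
  \bx = X_1 X_2 \dotsm \qquad \text{and} \qquad \by = X_1^2 X_2^2 \dotsm.
\end{equation*}
We call the positions $\abs{X_1 \dotsm X_m}$, $m \geq 0$, the \emph{cuts} of $\bx$. Here is the doubling inequality.

\begin{lemma}\label{lem:doubling}
  The following statements hold for every $\alpha$.
  \begin{enumerate}[(i)]
    \item If $i$ is a cut, then the letter of $\by$ at $2i$ is the letter of $\bx$ at $i$, and
          $e_\by(2i) = 2e_\bx(i)$.
    \item If $i$ is not a cut, then $e_\by(j) > 2e_\bx(i)$ for some $j$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write $i = \abs{X_1 \dotsm X_m s}$, where $X_{m+1} = st$ and $t$ is nonempty. The two copies of $t$ in
  $X_{m+1}^2 = stst$ begin at the positions $2i - \abs{s}$ and $2i + \abs{t}$ of $\by$, and
  \begin{equation}\label{eq:copies}
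    h_\by(2i - \abs{s}) = 2h_\bx(i) - \Sigma(s), \qquad h_\by(2i + \abs{t}) = 2h_\bx(i) + \Sigma(t).
  \end{equation}
  If $s$ is empty, then the first copy gives (i). Let $s$ be nonempty. If $t$ begins with $1$, then
  \eqref{eq:slopes} shows that $\pi(s) < \alpha$ or $\pi(t) > \alpha$. So $\Sigma(s) < 0$ or $\Sigma(t) > 0$, and one
  of the heights \eqref{eq:copies} is greater than $2h_\bx(i)$. If $t$ begins with $0$, then in the same way one of
  them is less than $2h_\bx(i)$. This proves (ii).
\end{proof}

\begin{proposition}\label{prp:root}
  Let $S$ be a reversed standard word of length $q \geq 2$, and suppose that $\by = A_0 A_1 A_2 \dotsm$ with
  $A_k \in \{S, L(S)\}$. Then every multiple of $q$ is a cut, and $\bx = A_0 A_2 A_4 \dotsm$.
\end{proposition}
\begin{proof}
  Take $\alpha = \pi(S)$, so that $e_\by \leq 0$ by Lemma~\ref{lem:blocks}. By Lemma~\ref{lem:doubling}, we have
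  $e_\bx \leq 0$, with equality only at cuts. Lemma~\ref{lem:blocks} now shows that $\bx = B_0 B_1 \dotsm$ with
  $B_k \in \{S, L(S)\}$ and that $e_\bx(kq) = 0$. Hence $kq$ is a cut. By Lemma~\ref{lem:doubling}(i), the blocks $B_k$
  and $A_{2k}$ have the same first letter, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If $S$ is a reversed standard word of length $q \geq 2$, then $q$ is the reduced denominator of $\pi(S)$, so it
  divides the length of every word of slope $\pi(S)$. In particular, $\pat{u} = v^k$ implies that $v$ consists of whole
  blocks. Thus $\pat{u}$ is primitive if and only if $u$ is.

  Let $w = X_1 \dotsm X_n$ be a solution. If $w$ contains no $1$, then it is a power of the solution $0$, which is of
  the form (I). Otherwise $\alpha = \pi(w)$ lies strictly between $0$ and $1$, and we put $S = 01z_\alpha$. Repeat
  $X_1, \ldots, X_n$ periodically, so that $\bx = \by = w^\omega$. Since $\Sigma(w) = 0$, the excess of this word is
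  periodic and has a maximum $E$. Lemma~\ref{lem:doubling} gives $2E \leq E$, that is, $E \leq 0$. By
  Lemma~\ref{lem:blocks}, and because $\abs{S}$ divides $\abs{w}$, we have $w = \pat{u}$ for some $u$. As $\bx = \by$,
  Proposition~\ref{prp:root} shows that $u$ is a pattern word.

  Suppose that $w$ is primitive, so that $u$ is primitive. If $\abs{u} = 1$, then (I) holds. If not, then $u^2$
  contains both $SL$ and $LS$, so $\abs{S} > \abs{S_6}$ by Lemma~\ref{lem:language}(ii), and (II) holds.

  Suppose instead that $w$ is a proper power of a primitive word $v$. Then $\abs{v}$ is a multiple of $\abs{S}$, hence
  a cut, say $v = X_1 \dotsm X_m$. The word $X_1^2 \dotsm X_m^2$ is the prefix of $\by = v^\omega$ of length
  $2\abs{v}$, so it equals $v^2$. This is a factor of $w^2$, so it is in $\Lab$, and $v$ is a solution.

  For the converse, let $w$ be of the form (I) or (II). The words $S_1$ and $S_4$ are primitive solutions with $n = 1$,
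  since their squares occur in $S_6^2$. In all other cases $w = \pat{u}$ for a primitive pattern word $u$, of length
  $1$ in case (I), and $w^\omega$ is admissible by Lemma~\ref{lem:language}(i). So $w$ is primitive, $w^2 \in \Lab$,
  and Lemma~\ref{lem:factorization} lets us write $w^\omega = \by = X_1^2 X_2^2 \dotsm$ with
  $X_i \in \{S_1, \ldots, S_6\}$. As $u$ is a pattern word, Proposition~\ref{prp:root} gives $\bx = w^\omega$, and it
  also shows that $\abs{w}$ is a cut. Therefore $w = X_1 \dotsm X_n$ and $w^2 = X_1^2 \dotsm X_n^2$ for some $n$.
\end{proof}

\begin{remark}\label{rem:parameters}
  A reversed standard word $w$ may satisfy $w^2 \in \Lab$ for pairs $(\oa, \ob)$ other than its own parameters. It is a
  solution for these pairs too. Indeed, the theorem gives $w = X_1 \dotsm X_n$ and $w^2 = X_1^2 \dotsm X_n^2$ with
  minimal squares $X_i^2$. By Lemma~\ref{lem:factorization}, the word $w^2$ is also a prefix of a product of the
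  minimal squares belonging to $(\oa, \ob)$. The two factorizations agree because at most one minimal square begins at
  any position.
\end{remark}

\section{Application to the Square Root Map}\label{sec:app}
Lemma~\ref{lem:doubling} does not assume that $\bx = \by$, so it can be iterated. This yields
Theorem~\ref{thm:subshift}. Recall that a \emph{subshift} is a nonempty closed set of infinite words that contains the
suffixes of its elements, and that it is \emph{minimal} when all of its words have the same factors. A binary infinite
word is \emph{Sturmian} if and only if it is aperiodic and \emph{balanced}, meaning that the numbers of ones in any two
factors of equal length differ by at most $1$ \cite[Thm.~2.1.5]{Lothaire}. A subshift is Sturmian if its words are.

We need two additions to Lemma~\ref{lem:doubling}, both visible in \eqref{eq:copies}. First, if the words $X_i$ are
among \eqref{eq:roots}, then $j \leq 2i + \abs{S_6}$. Second, let $e_{\bw,\rho}$ denote the excess computed from the
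heights $\rho + h_\bw(i)$. Then the lemma holds for $e_{\bx,\rho/2}$ and $e_{\by,\rho}$ in place of $e_\bx$ and $e_\by$.

\begin{proof}[Proof of Theorem~\ref{thm:subshift}]
  Sturmian subshifts satisfy $\sqrt{\Omega} \subseteq \Omega$ by \cite[Thm.~9]{PW}. Assume conversely that
  $\sqrt{\Omega} \subseteq \Omega$. The words of $\Omega$ are aperiodic, and by minimality they share the same roots
  \eqref{eq:roots}.

  Birkhoff's ergodic theorem, applied to any shift-invariant probability measure on $\Omega$, provides a word
  $\bw_0 \in \Omega$ in which the letter $1$ has a frequency $\alpha$. For this $\alpha$ we have $e_{\bw_0}(j) = o(j)$.
  Let $\bw_{n+1} = \sqrt{\bw_n}$. Applying Lemma~\ref{lem:doubling} $n$ times, we obtain
  \begin{equation*}
    e_{\bw_n}(i) \leq 2^{-n} \max\{e_{\bw_0}(j) : j \leq 2^n(i + \abs{S_6})\}.
  \end{equation*}
  For fixed $i$, the right side tends to $0$. By compactness, the sequence $(\bw_n)$ has a limit point
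  $\bz \in \Omega$. Since the excess at $i$ depends only on the first $i+1$ letters, we get $e_\bz \leq 0$.

  Both letters occur in $\bz$, so its heights generate the group $\Gamma = \Z + \alpha\Z$. This group is isomorphic to
  $\Z$ or $\Z^2$, so some height $\rho = h_\bz(m)$ is not in $2\Gamma$. Let $\by$ be the suffix of $\bz$ starting at
  position $m$, and let $\bx = \sqrt{\by} \in \Omega$. Then $e_{\by,\rho} \leq 0$, and hence $e_{\bx,\rho/2} \leq 0$.

  When no excess is positive, the height increases by $1 - \alpha$ only from a nonpositive value and decreases by
  $\alpha$ only from a nonnegative value, so it cannot leave the interval $I = [-\alpha, 1 - \alpha]$. Consequently
  $I$ contains $\rho$, then $\rho/2$, and then all of the numbers $\rho/2 + h_\bx(i)$. The latter are not in $\Gamma$,
  so they lie in the interior of $I$. It follows that $\abs{\Sigma(v)} < 1$ for every factor $v$ of $\bx$, so $\bx$ is
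  balanced. Being aperiodic, it is Sturmian, and by minimality so is $\Omega$.
\end{proof}

\end{document}
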